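\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vb}{\bar{\mathcal{V}}}
\newcommand{\Vbb}{\bar{\bar{\mathcal{V}}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the duality for second order target problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
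\maketitle

\begin{abstract}
Soner, Touzi and Zhang showed that the value of a relaxed second order stochastic target problem is a supremum of solutions of backward stochastic differential equations over mutually singular measures, and that an optimal control exists. We give a short proof of their theorem under its original hypotheses. The main step is a linearization lemma which turns a nonlinear supermartingale into a classical one. Applied once, it shows that the value process is a semimartingale. Applied a second time, it identifies the drift. The proof needs no nonlinear downcrossing inequality, penalization, reflected equation or conditioning of singular measures.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs), introduced by Pardoux and Peng \cite{PP}, represent semilinear parabolic equations. To reach fully nonlinear equations one must let the diffusion coefficient vary. This leads to second order BSDEs \cite{CSTV,STZ12} and to second order target problems \cite{ST}. The existence theory of \cite{STZ12} rests on the duality theorem of Soner, Touzi and Zhang \cite[Theorem 4.5]{STZ}, which is our subject.

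In its simplest form, the target problem asks for the least $y$ such that, for some control $Z$, the solution of
\[
dY_t=F_t(B,Y_t,Z_t,\hat a_t)\,dt+Z_t\cdot dB_t,\qquad Y_0=y,
\]
ends above a given random variable $\xi$. Here $\hat a$ is the density of the quadratic variation of $B$, and the same $Z$ must succeed under every measure of a nondominated family. Under one measure, the least $y$ is the initial value of a BSDE. The theorem says that the supremum of these values is enough for all the measures at once.

The proof in \cite{STZ} has four stages. Dynamic programming is derived from the stability of the family under regular conditional probabilities and pasting. The value process is then regularized by the nonlinear downcrossing inequality of Chen and Peng \cite{CP}, and its supermartingale property is extended to stopping times. Next it is decomposed, either by Peng's nonlinear Doob--Meyer theorem \cite{Peng}, which rests on penalization and a monotonic limit theorem, or by a reflected BSDE with c\`adl\`ag obstacle. Finally $Z$ is obtained from Karandikar's pathwise integral \cite{Kar}. Later work has reached measurable data \cite{PTZ}, irregular supermartingales \cite{BPT} and jumps \cite{PRS}, and it still relies on nonlinear crossing inequalities or reflected equations. The regularization is delicate: \cite{PRS} identifies and repairs a gap in one published crossing argument.

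We keep the value function of \cite{STZ} and the idea of recovering $Z$ from a covariation. The rest changes as follows.
\begin{itemize}
\item[--] The two middle stages are replaced by one lemma (Lemma \ref{lem:lin}). It linearizes the generator around an arbitrary pair of processes and produces a classical supermartingale. The classical theory then gives the right limits and the decomposition together.
\item[--] Only one dynamic programming inequality is needed, at deterministic times. We prove it on Wiener space, where conditioning is Fubini's theorem.
\item[--] The covariation is an almost sure limit of dyadic sums, so $Z$ is given by a formula.
\end{itemize}

Several ingredients have a history. Linearizing a Lipschitz BSDE is standard \cite{EPQ}. The closest precedent for Lemma \ref{lem:lin} is due to Ren, Touzi and Zhang \cite[Proposition 9.1]{RTZ}. They use weak compactness along refining grids to show that a continuous submartingale for a sublinear expectation is a submartingale under a single measure; see also \cite{TA}. What we add is the free base point, and its use to read off the nonlinear drift. We have not seen this step elsewhere. Freezing the past of a control is the pseudo-Markov argument of stochastic control \cite{CTT}, and it also underlies the appendix of \cite{STZ}. Pathwise covariation along fast partitions is classical \cite{Kar}.

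Section \ref{sec:setup} fixes notation and states the classical results we use. Section \ref{sec:target} recalls the problems, and Section \ref{sec:main} states and proves the theorem. The Appendix proves a selection lemma needed only for the second order control $\Gamma$. No result of \cite{STZ} is used.

\section{The setup}\label{sec:setup}

Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\R^d$ starting from $0$, and put $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. We write $B$ for the coordinate process, $\F=(\cF_t)$ for its raw filtration and $\F^+$ for the right-continuous version of $\F$. The $\F$-progressive process $\hat a$ is the density of the quadratic variation of $B$, defined path by path as in \cite[Section 2]{STZ}. The positive definite matrices form the set $\mathbb S_d^{>0}$, and $a:\gamma=\operatorname{Tr}(a^{\mathrm T}\gamma)$. The dyadic grids are $\T_n=\{i2^{-n}:0\le i\le 2^n\}$, and $\T=\bigcup_n\T_n$.

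For $t\in[0,1]$, let $\Omega^t$ be the space of continuous paths on $[t,1]$ starting from $0$. It carries its raw filtration $\F^t$ and the Wiener measure $\PP_0^t$, under which we call the coordinate process $W^t$. The index $t=0$ is omitted. The path $\omega\otimes_t w$ equals $\omega$ on $[0,t]$ and $\omega_t+w$ on $[t,1]$.

A \emph{volatility} on $[t,1]$ is an $\F^t$-progressive, $\mathbb S_d^{>0}$-valued process $\alpha$ such that $c^{-1}I\le\alpha\le cI$ a.e.\ for some constant $c>0$. We set
\[
X^\alpha=\int_t^\cdot\alpha_s^{1/2}\,dW^t_s,\qquad \PP^\alpha=\PP_0^t\circ(X^\alpha)^{-1}.
\]
Since $\alpha$ is the density of the quadratic variation of $X^\alpha$, and $dW^t=\alpha^{-1/2}dX^\alpha$, the processes $X^\alpha$ and $W^t$ generate the same augmented filtration. Statements about $(B,\hat a)$ under $\PP^\alpha$ are therefore the same as statements about $(X^\alpha,\alpha)$ on Wiener space, and we pass freely between the two.

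We use two classical results in the augmented Brownian filtration. Here $\HH^2$ is the Hilbert space of progressive processes that are square integrable for $dt\times d\PP_0$, and $\mathbb S^2$ is the space of continuous adapted processes with square integrable supremum.

\medskip\noindent\emph{Lipschitz BSDEs} \cite[Section 2]{EPQ}.
Call a progressive function $g$ an $L$-\emph{generator} if $g(0,0)\in\HH^2$ and $|g(y,z)-g(y',z')|\le L(|y-y'|+|z-z'|)$. For $\chi\in L^2(\cF_t)$, the equation
\[
dy_s=g_s(y_s,z_s)\,ds+z_s\cdot dW_s,\qquad y_t=\chi,
\]
has a unique solution in $\mathbb S^2\times\HH^2$, and $\cE^g_{s,t}[\chi]:=y_s$ is nondecreasing in $\chi$. If $y'$ corresponds to an $L$-generator $g'$ and a terminal value $\chi'$, then
\begin{equation}\label{stab}
\E\sup_{s\le t}|y_s-y'_s|^2\le C\,\E\Big[|\chi-\chi'|^2+\int_0^t|(g_s-g'_s)(y_s,z_s)|^2ds\Big],
\end{equation}
where $C$ depends only on $L$. The same holds on each $\Omega^t$.

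\medskip\noindent\emph{Classical supermartingales} \cite[Sections 1.3, 1.4, 3.4]{KS}.
For a process $S$ indexed by $\T$, write $S^+_t=\lim_{r\in\T,\,r\downarrow\downarrow t}S_r$ for $t<1$, and $S^+_1=S_1$. If $S$ is a supermartingale with $\E\sup_\T|S|<\infty$, then a.s.\ all these limits exist, $S^+_0\le S_0$, and $S^+$ is a c\`adl\`ag supermartingale. It is the sum of a stochastic integral against $W$ and a predictable nonincreasing process. A decomposition into a local martingale and a predictable process of finite variation is unique.

\section{The target problems and their dual}\label{sec:target}

\subsection{Data and assumptions}

The data are a random variable $\xi$ on $\Omega$ and a real, $\F$-progressively measurable function $H_t(\omega,y,z,\gamma)$. Here $y\in\R$, $z\in\R^d$, and $\gamma$ ranges over a Borel set $D_H\subset\R^{d\times d}$ containing $0$ (see Remark \ref{rem:borel}). The conjugate of $H$ is
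\begin{equation}\label{F}
F_t(\omega,y,z,a)=\sup_{\gamma\in D_H}\Big\{\tfrac12a:\gamma-H_t(\omega,y,z,\gamma)\Big\},\qquad a\in\mathbb S_d^{>0}.
\end{equation}
The following collects Assumptions 3.1, 3.2 and 4.4 of \cite{STZ}.

\begin{assum}\label{ass}
There are a constant $L>0$ and a modulus of continuity $\rho$ such that:
\begin{itemize}
\item[(i)] $H$ is $L$-Lipschitz in $(y,z)$ and has modulus $\rho$ in $\omega$, uniformly in the other variables. It is lower semicontinuous in $\gamma$, and $F$ is measurable.
\item[(ii)] Where $F$ is finite, $|F_t(\omega,y,z,a)-F_t(\omega,y,z',a)|\le L|a^{1/2}(z-z')|$.
\item[(iii)] $\xi$ has modulus $\rho$.
\end{itemize}
\end{assum}

By (i), whether $F$ is finite depends only on $(t,a)$. Where it is finite, $F$ is $L$-Lipschitz in $y$ and has modulus $\rho$ in $\omega$. Since $\Omega$ is convex, we may take $\rho(r)\le C(1+r)$.

The family $\cP_H^t$ consists of the laws $\PP^\alpha$ of those volatilities on $[t,1]$ for which
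\[
\E\int_t^1\Big(|H_s(\omega\otimes_tX^\alpha,0,0,0)|^2+|F_s(\omega\otimes_tX^\alpha,0,0,\alpha_s)|^2\Big)ds<\infty .
\]
As $\rho$ grows linearly and $X^\alpha\in\mathbb S^2$, the path $\omega\otimes_tX^\alpha$ can be replaced here by the zero path $\mathbf 0$. We assume that $\cP_H:=\cP_H^0$ is not empty, since otherwise all the values below are $-\infty$. The condition on $H$, which no longer involves $\alpha$, is then satisfied. Thus $\cP_H^t=\{\PP^\alpha:\alpha\in\cA_t\}$, where $\cA_t$ is the set of volatilities on $[t,1]$ with
\begin{equation}\label{adm}
\E\int_t^1|F_s(\mathbf 0,0,0,\alpha_s)|^2ds<\infty .
\end{equation}

\subsection{The three problems}

Put $\hat F_t(y,z)=F_t(B,y,z,\hat a_t)$ and $\hat G_t(y,z,\gamma)=\frac12\hat a_t:\gamma-H_t(B,y,z,\gamma)$. Let $\hat\HH^2$ be the set of $\F^+$-progressive processes that are square integrable for $dt\times d\PP$ for each $\PP\in\cP_H$. Let $\hat{\mathbb G}^2$ be the set of $\F^+$-progressive, $D_H$-valued $\Gamma$ with $\hat G(0,0,\Gamma)\in\hat\HH^2$. Given $y\in\R$, $Z\in\hat\HH^2$ and $\Gamma\in\hat{\mathbb G}^2$, solve under each $\PP\in\cP_H$ the forward equations
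\begin{align}
Y^{y,Z,\Gamma}_t&=y+\int_0^t\hat G_s(Y^{y,Z,\Gamma}_s,Z_s,\Gamma_s)\,ds+\int_0^tZ_s\cdot dB_s,\label{YG}\\
Y^{y,Z}_t&=y+\int_0^t\hat F_s(Y^{y,Z}_s,Z_s)\,ds+\int_0^tZ_s\cdot dB_s.\label{YF}
\end{align}
The two relaxed target problems of \cite{STZ} are
\begin{align*}
\Vb(\xi)&=\inf\big\{y:\ \exists\,(Z,\Gamma)\in\hat\HH^2\times\hat{\mathbb G}^2,\ Y_1^{y,Z,\Gamma}\ge\xi\ \ \PP\text{-a.s.\ for all }\PP\in\cP_H\big\},\\
\Vbb(\xi)&=\inf\big\{y:\ \exists\,Z\in\hat\HH^2,\ Y_1^{y,Z}\ge\xi\ \ \PP\text{-a.s.\ for all }\PP\in\cP_H\big\}.
\end{align*}
The dual problem is $v(\xi)=\sup_{\PP\in\cP_H}\mathcal Y^\PP_0$, where under $\PP$
\begin{equation}\label{BSDE}
d\mathcal Y^\PP_t=\hat F_t(\mathcal Y^\PP_t,\mathcal Z^\PP_t)\,dt+\mathcal Z^\PP_t\cdot dB_t,\qquad \mathcal Y^\PP_1=\xi .
\end{equation}
For $\PP=\PP^\alpha$, this is the BSDE on Wiener space with terminal value $\xi(X^\alpha)$ and $L$-generator
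\[
g^\alpha_t(y,z)=F_t(X^\alpha,y,\alpha_t^{-1/2}z,\alpha_t).
\]

\subsection{Preliminary results}

One chain of inequalities is immediate:
\begin{equation}\label{weak}
\Vb(\xi)\ge\Vbb(\xi)\ge v(\xi).
\end{equation}
Indeed, $\hat G\le\hat F$ gives $Y^{y,Z,\Gamma}\le Y^{y,Z}$ by comparison of ordinary differential equations. Also $(Y^{y,Z},Z)$ solves \eqref{BSDE} with terminal value $Y_1^{y,Z}$, so $Y_1^{y,Z}\ge\xi$ forces $y\ge\mathcal Y_0^\PP$.

To construct $\Gamma$ we shall reduce \eqref{F} to a countable supremum. If $H$ is continuous in $\gamma$, any dense sequence of $D_H$ does this. The general case is proved in the Appendix.

\begin{lem}\label{lem:sel}
There are Borel maps $\gamma^k:[0,1]\to D_H$, $k\ge1$, such that for a.e.\ $t$ and all $(\omega,y,z,a)$, the supremum in \eqref{F} equals the supremum over $\{\gamma^k_t:k\ge1\}$.
\end{lem}

\section{The main results}\label{sec:main}

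\subsection{The duality theorem}

Define $\Lambda\ge0$ by
\[
\Lambda(\omega)^2=\sup_{0\le t\le1}\ \sup_{\beta\in\cA_t}\E\Big[|\xi(\omega\otimes_tX^\beta)|^2+\int_t^1|F_s(\omega\otimes_tX^\beta,0,0,\beta_s)|^2ds\Big].
\]

\begin{thm}[{\cite[Theorem 4.5]{STZ}}]\label{thm}
Suppose that Assumption \ref{ass} holds and that $\E^\PP[\Lambda^2]<\infty$ for every $\PP\in\cP_H$. Then
\[
\Vb(\xi)=\Vbb(\xi)=v(\xi),
\]
and the infimum defining $\Vbb(\xi)$ is attained. If the supremum in \eqref{F}, when finite, is attained by a progressively measurable map $\gamma^*_t(\omega,y,z,a)$, then the infimum defining $\Vb(\xi)$ is attained too.
\end{thm}

These hypotheses are in force from now on.

\subsection{The value function}

For $\omega\in\Omega$ and $\beta\in\cA_t$, consider on $(\Omega^t,\PP_0^t)$ the equation
\begin{equation}\label{shift}
dY_s=F_s(\omega\otimes_tX^\beta,Y_s,Z_s,\beta_s)\,ds+Z_s\cdot dX^\beta_s,\qquad Y_1=\xi(\omega\otimes_tX^\beta).
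\end{equation}
In the unknowns $(Y,\beta^{1/2}Z)$ it has an $L$-generator. Its initial value $J_t(\omega,\beta):=Y_t$ is a constant, and \eqref{stab} gives
\begin{equation}\label{J}
|J_t(\omega,\beta)|\le C\Lambda(\omega),\qquad |J_t(\omega,\beta)-J_t(\omega',\beta)|\le C\rho(\|\omega-\omega'\|_t),
\end{equation}
with $C$ depending only on $L$. For $t=0$ and $\alpha\in\cA_0$, denote the solution by $(Y^\alpha,Z^\alpha)$. For a process $\phi$ on $\Omega$ and a path $w$, define the section $\phi^{t,w}_s(\tilde w)=\phi_s(w\otimes_t\tilde w)$, $s\ge t$.

\begin{lem}\label{lem:freeze}
Let $\alpha\in\cA_0$ and $t\in[0,1]$. For $\PP_0$-a.e.\ $w$, we have $\alpha^{t,w}\in\cA_t$ and
\[
Y^\alpha_t(w)=J_t\big(X^\alpha(w),\alpha^{t,w}\big).
\]
\end{lem}

\begin{proof}
Take $\F$-progressive versions of all processes. Concatenation maps $\PP_0\otimes\PP_0^t$ to $\PP_0$. By Fubini's theorem, almost sure relations and integrability therefore pass to almost every section. In particular $\alpha^{t,w}\in\cA_t$.

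Stochastic integrals also pass to sections: for $\phi\in\HH^2$ and a.e.\ $w$,
\[
\Big(\int_t^\cdot\phi\,dW\Big)^{t,w}=\int_t^\cdot\phi^{t,w}\,dW^t,\qquad\PP_0^t\text{-a.s.}
\]
This is clear for elementary $\phi$. In general, choose elementary $\phi^n$ with $\sum_n\|\phi^n-\phi\|_{\HH^2}^2<\infty$. By Doob's inequality and Fubini's theorem, both sides converge in $\mathbb S^2$ for a.e.\ $w$.

Taking $\phi=\alpha^{1/2}$ shows that $X^\alpha(w\otimes_t\cdot)=X^\alpha(w)\otimes_tX^{\beta}$ with $\beta=\alpha^{t,w}$. Taking $\phi=\alpha^{1/2}Z^\alpha$ then shows that the sections of $(Y^\alpha,Z^\alpha)$ solve \eqref{shift} for this $\beta$ and $\omega=X^\alpha(w)$. Uniqueness concludes the proof.
\end{proof}

In particular no $\cA_t$ is empty. Define
\[
V_t(\omega)=\sup_{\beta\in\cA_t}J_t(\omega,\beta),\qquad\text{so that}\quad V_0=v(\xi),\quad V_1=\xi .
\]
Since $\Lambda$ is finite somewhere, \eqref{J} shows that $V_t$ is finite everywhere and obeys the same two bounds. Hence $V_t$ is continuous and $\cF_t$-measurable.

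\begin{prop}\label{prop:super}
For $\alpha\in\cA_0$ and $s\le t$, we have $\cE^{g^\alpha}_{s,t}[V_t(X^\alpha)]\le V_s(X^\alpha)$ a.s.
\end{prop}

\begin{proof}
The space $\Omega$ is separable and the functions $J_t(\cdot,\beta)$ are equicontinuous. So there is a sequence $(\beta^k)$ in $\cA_t$ with $V_t=\sup_kJ_t(\cdot,\beta^k)$ on $\Omega$. Put
\[
\chi_n=\max_{k\le n}J_t(X^\alpha,\beta^k),
\]
and let $\kappa$ be an $\cF_t$-measurable index attaining this maximum a.s. Define $\alpha^n=\alpha$ on $[0,t)$ and $\alpha^n_r(w\otimes_t\tilde w)=\beta^{\kappa(w)}_r(\tilde w)$ for $r\ge t$. Only finitely many $\beta^k$ occur, so $\alpha^n\in\cA_0$ by \eqref{adm}.

Up to time $t$ we have $X^{\alpha^n}=X^\alpha$ and $g^{\alpha^n}=g^\alpha$. Lemma \ref{lem:freeze} at time $t$ gives $Y_t^{\alpha^n}=\chi_n$. The same lemma at time $s$ then gives
\[
\cE^{g^\alpha}_{s,t}[\chi_n]=Y_s^{\alpha^n}\le V_s(X^{\alpha^n})=V_s(X^\alpha).
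\]
Finally $\chi_n\to V_t(X^\alpha)$ in $L^2$, since $|\chi_n|\le C\Lambda(X^\alpha)$. We pass to the limit by \eqref{stab}.
\end{proof}

\subsection{Linearization and decomposition}

In this subsection $g$ is any $L$-generator on Wiener space, and $(U_t)_{t\in\T}$ is any adapted process such that
\begin{equation}\label{U}
U^*:=\sup_{t\in\T}|U_t|\in L^2,\qquad \cE^g_{s,t}[U_t]\le U_s\quad\text{for }s\le t\text{ in }\T .
\end{equation}
No regularity in time is assumed.

To a pair $(p,q)\in\HH^2$ with values in $\R\times\R^d$, associate
\[
M=1+\int_0^\cdot p_s\,ds+\int_0^\cdot q_s\cdot dW_s .
\]
Let $\cM$ be the set of pairs with $|p|\le LM$ and $|q|\le LM$ a.e. The map $(p,q)\mapsto M$ is affine and continuous into $\mathbb S^2$, so $\cM$ is closed and convex. Its elements are exactly the pairs $(\lambda M,\theta M)$, where $\lambda,\theta$ are progressive, $|\lambda|,|\theta|\le L$, and
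\[
M=\exp\Big(\int_0^\cdot\theta_s\cdot dW_s+\int_0^\cdot\big(\lambda_s-\tfrac12|\theta_s|^2\big)ds\Big).
\]
Hence $M>0$ and $\cM$ is bounded. Being closed, convex and bounded in a Hilbert space, $\cM$ is weakly compact.

\begin{lem}\label{lem:lin}
For every $(\eta,\zeta)\in\HH^2$ with values in $\R\times\R^d$, there is $(p,q)\in\cM$ such that
\begin{equation}\label{S}
S_t=M_tU_t-\int_0^t\big(M_sg_s(\eta_s,\zeta_s)+p_s\eta_s+q_s\cdot\zeta_s\big)\,ds,\qquad t\in\T,
\end{equation}
is a supermartingale.
\end{lem}

\begin{proof}
Let $\cM_n$ be the set of $(p,q)\in\cM$ for which $S$ is a supermartingale along $\T_n$. By the Cauchy--Schwarz inequality, each $S_t$ is a continuous affine function of $(p,q)$ with values in $L^1$. The sets $\cM_n$ are therefore closed and convex, hence weakly compact. They decrease, so it suffices to show that none is empty.

On each interval $[t_i,t_{i+1}]$ of $\T_n$, let $(y,z)$ solve the BSDE with generator $g$ and terminal value $U_{t_{i+1}}$. Taking difference quotients on each interval, we find progressive $\lambda,\theta$ bounded by $L$ such that
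\[
g(y,z)=g(\eta,\zeta)-\lambda(y-\eta)-\theta\cdot(z-\zeta).
\]
Let $(p,q)=(\lambda M,\theta M)\in\cM$. On $[t_i,t_{i+1}]$ the product rule gives
\[
d(My)=\big(Mg(\eta,\zeta)+p\eta+q\cdot\zeta\big)\,dt+(Mz+yq)\cdot dW .
\]
The last term is a martingale by the Burkholder--Davis--Gundy (BDG) inequality, because $M,y\in\mathbb S^2$ and $z,q\in\HH^2$. Therefore
\[
\E[S_{t_{i+1}}-S_{t_i}\mid\cF_{t_i}]=M_{t_i}\big(\cE^g_{t_i,t_{i+1}}[U_{t_{i+1}}]-U_{t_i}\big)\le0 .\qedhere
\]
\end{proof}

Note that $\sup_\T|S|$ is integrable. The next result contains Peng's decomposition theorem \cite{Peng} and the existence of right limits.

\begin{prop}\label{prop:DM}
Under \eqref{U}, the right limit $U^+$ exists a.s.\ and $U_0^+\le U_0$. There are $\psi\in\HH^2$ and a c\`adl\`ag nondecreasing process $K$ with $K_0=0$ such that
\begin{equation}\label{DM}
U^+_t=U^+_0+\int_0^tg_s(U^+_s,\psi_s)\,ds+\int_0^t\psi_s\cdot dW_s-K_t,\qquad 0\le t\le1 .
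\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: linearize around $(0,0)$.}
Lemma \ref{lem:lin} gives a supermartingale $S$ and a positive continuous It\^o process $M$ with
\[
U_t=M_t^{-1}\Big(S_t+\int_0^tM_sg_s(0,0)\,ds\Big).
\]
Apply the classical results of Section \ref{sec:setup} to $S$, and then It\^o's formula. We find that $U^+$ exists, that $U^+_0\le U_0$, and that
\[
U^+=U_0^++A+\int_0^\cdot\psi_s\cdot dW_s .
\]
Here $A$ is predictable, c\`adl\`ag and of finite variation, $A_0=0$, and $\int_0^1|\psi_s|^2ds<\infty$ a.s. The stopping times $\tau_n=1\wedge\inf\{t:\int_0^t|\psi_s|^2ds\ge n\}$ equal $1$ for $n$ large, a.s.

\emph{Step 2: linearize around $(U^+,\psi)$.}
Apply Lemma \ref{lem:lin} with $\eta=U^+$ and $\zeta=\psi\mathbf 1_{[0,\tau_n]}$, which gives new $M$ and $S$. On $[0,\tau_n]$, the terms $pU^+$ and $q\cdot\psi$ in the product rule for $MU^+$ cancel those in \eqref{S}. What remains is
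\[
dS^+=M\big(dA-g(U^+,\psi)\,dt\big)+(M\psi+U^+q)\cdot dW .
\]
Since $S^+$ is a supermartingale, its predictable part of finite variation is nonincreasing. As $M>0$, the process $K=\int_0^\cdot g_s(U^+_s,\psi_s)\,ds-A$ is nondecreasing on every $[0,\tau_n]$, hence on $[0,1]$. This proves \eqref{DM}.

\emph{Step 3: the usual energy estimate.}
Let $x_n=\|\psi\mathbf 1_{[0,\tau_n]}\|_{\HH^2}<\infty$. The Lipschitz bound on $g$ and \eqref{DM} give
\[
\Big\|\int_0^{\tau_n}|g_s(U^+_s,\psi_s)|\,ds+K_{\tau_n}\Big\|_{L^2}\le C(1+x_n),
\]
with $C$ independent of $n$. By It\^o's formula,
\[
\int_0^{\tau_n}|\psi_s|^2ds\le|U^+_{\tau_n}|^2-2\int_0^{\tau_n}U^+_{s-}\,dU^+_s .
\]
Take expectations. The $dW$ term vanishes by BDG, and $|U^+|\le U^*\in L^2$, so $x_n^2\le C(1+x_n)$. Thus $(x_n)$ is bounded and $\psi\in\HH^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Pathwise expressions below are set to $0$ where they are undefined or infinite.

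\medskip\emph{Step 1: decomposition under each measure.}
For $t<1$, let $r_n(t)$ be the first point of $\T_n$ strictly after $t$, and let $r_n(1)=1$. Define the $\F^+$-progressive process $V^+_t=\lim_nV_{r_n(t)}$.

For $\alpha\in\cA_0$, the process $U_t=V_t(X^\alpha)$ satisfies \eqref{U} with $g=g^\alpha$, by Proposition \ref{prop:super} and the bound $|V_t|\le C\Lambda$. Apply Proposition \ref{prop:DM} and read the result under $\PP=\PP^\alpha$, with $Z^\PP=\hat a^{-1/2}\psi$. We obtain, $\PP$-a.s.,
\begin{equation}\label{dec}
dV^+_t=\hat F_t(V^+_t,Z^\PP_t)\,dt+Z^\PP_t\cdot dB_t-dK^\PP_t,\qquad V_0^+\le v(\xi),\qquad V_1^+=\xi .
\end{equation}
Here $K^\PP$ is nondecreasing, and $V^+$ and $Z^\PP$ are square integrable for $dt\times d\PP$.

\medskip\emph{Step 2: one control for all measures.}
With $t_i=i2^{-n}$, define the $\F^+$-progressive processes
\[
Q_t=\lim_n\sum_{t_{i+1}\le t}(V^+_{t_{i+1}}-V^+_{t_i})(B_{t_{i+1}}-B_{t_i}),\qquad
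Z_t=\hat a_t^{-1}\lim_m m\big(Q_t-Q_{(t-1/m)\vee0}\big).
\]
Fix $\PP\in\cP_H$. We claim that $Q=\int_0^\cdot\hat a_sZ^\PP_s\,ds$, $\PP$-a.s.

Let $\underline s$ be the last point of $\T_n$ not after $s$, and put $\delta_n=\sup_s|B_s-B_{\underline s}|$. Since $\hat a$ is bounded under $\PP$, we have $\E^\PP\delta_n^4\le C2^{-n}$. The finite variation part of $V^+$ contributes to the sum at most $\delta_n$ times its total variation, which tends to $0$. By integration by parts, the martingale part $N=\int_0^\cdot Z^\PP\cdot dB$ contributes
\[
\int_0^{\underline t}\hat a_sZ_s^\PP\,ds+\int_0^{\underline t}(N_s-N_{\underline s})\,dB_s+\int_0^{\underline t}(B_s-B_{\underline s})\,dN_s .
\]
By BDG, the expected supremum over $t$ of the last two terms is at most
\[
C\big(2^{-n/2}+\|\delta_n\|_{L^2}\big)\|N_1\|_{L^2}\le C2^{-n/4}.
\]
This is summable, which proves the claim.

Lebesgue's differentiation theorem now gives $Z=Z^\PP$, $dt\times d\PP$-a.e. Hence $Z\in\hat\HH^2$, and \eqref{dec} holds with $Z$ in place of $Z^\PP$ for every $\PP\in\cP_H$.

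\medskip\emph{Step 3: reaching the target.}
Fix $\PP\in\cP_H$ and $\eps\ge0$. Suppose that $f_t(y)$ is $L$-Lipschitz in $y$, that
\[
f_t(V_t^+)\ge\hat F_t(V_t^+,Z_t)-\eps\quad\text{a.e.},
\]
and that $dY=f(Y)\,dt+Z\cdot dB$ with $Y_0=v(\xi)+e^L\eps$. By \eqref{dec}, the difference $\Delta=Y-V^+$ has finite variation and satisfies $d\Delta\ge(\lambda\Delta-\eps)\,dt$ for some $|\lambda|\le L$. Therefore
\[
e^{-\int_0^1\lambda_s\,ds}\Delta_1\ge\Delta_0-e^L\eps\ge0,\qquad\text{that is,}\quad Y_1\ge\xi .
\]

First take $f=\hat F(\cdot,Z)$ and $\eps=0$. Then $Y_1^{v(\xi),Z}\ge\xi$ under every $\PP\in\cP_H$. With \eqref{weak}, this shows that $\Vbb(\xi)=v(\xi)$ and that the infimum is attained.

Next let $\eps>0$. Set $\Gamma_t=\gamma^k_t$ for the first $k$ such that
\[
\hat G_t(V_t^+,Z_t,\gamma_t^k)\ge\hat F_t(V_t^+,Z_t)-\eps,
\]
and $\Gamma_t=0$ if there is no such $k$. This process is $\F^+$-progressive and does not depend on $\PP$. By Lemma \ref{lem:sel}, such a $k$ exists $dt\times d\PP$-a.e.\ for every $\PP\in\cP_H$. So $\hat G(V^+,Z,\Gamma)$ is within $\eps$ of $\hat F(V^+,Z)\in\hat\HH^2$, and $\Gamma\in\hat{\mathbb G}^2$ because $H$ is Lipschitz in $(y,z)$. Taking $f=\hat G(\cdot,Z,\Gamma)$ gives $\Vb(\xi)\le v(\xi)+e^L\eps$. As $\eps$ is arbitrary, $\Vb(\xi)=v(\xi)$.

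Finally, if $\gamma^*$ exists, take $\Gamma_t=\gamma_t^*(B,V_t^+,Z_t,\hat a_t)$. The same argument applies with $\eps=0$, so the infimum defining $\Vb(\xi)$ is attained. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}

We use the Jankov--von Neumann theorem \cite[Proposition 7.49]{BS} in the following form. If $E\subset[0,1]\times D_H$ is Borel, there is a Borel map $\gamma:[0,1]\to D_H$ such that $(t,\gamma_t)\in E$ for a.e.\ $t$ whose section $E_t$ is not empty.

\begin{proof}[Proof of Lemma \ref{lem:sel}]
Write $x=(\omega,y,z)$. Apply the theorem to the countably many sets
\[
\{(t,\gamma):\ \gamma\in O\cap D_H,\ H_t(x',\gamma)<r\},
\]
where $x'$ runs through a countable dense set, $O$ through a countable base of $\R^{d\times d}$, and $r$ through the rationals. Enumerate the resulting maps as $(\gamma^k)$, and fix $t$ outside all the exceptional null sets.

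Given $x$, $\gamma\in D_H$ and $\delta>0$, use Assumption \ref{ass}(i) to choose $x'$ with $|H_t(x,\cdot)-H_t(x',\cdot)|\le\delta$ on $D_H$. Choose $O\ni\gamma$ of diameter at most $\delta$, and $r$ with $0<r-H_t(x',\gamma)<\delta$. The corresponding section contains $\gamma$. Hence some $k$ satisfies $|\gamma^k_t-\gamma|\le\delta$ and $H_t(x,\gamma_t^k)\le H_t(x,\gamma)+3\delta$. Letting $\delta\to0$ proves the lemma.
\end{proof}

\begin{rem}\label{rem:borel}
The measurability of $D_H$ is left implicit in \cite{STZ}. We use it only in Lemma \ref{lem:sel}, and the equality $\Vb=v$ can fail without it. Let $h:[0,1]\to\R$ be continuous on no set of cardinality continuum \cite{SZ}. Take $d=3$, and let $D_H$ consist of $0$ and the antisymmetric matrices with $(\gamma_{12},\gamma_{13},\gamma_{23})=(r,h(r),0)$, $r\in[0,1]$. Put $H_t(\gamma)=-\mathbf 1_{\{\gamma_{12}=t\}}$ and $\xi=0$. Then $F=1$ and $v(\xi)=-1$. By Lusin's theorem, every measurable $D_H$-valued $\Gamma$ has $H_t(\Gamma_t)=0$ for a.e.\ $t$, so $\Vb(\xi)=0$.
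\end{rem}

\end{document}
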